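\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\te}[1]{\mathrm{e}^{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\tod}{\stackrel{\mathcal D}{\longrightarrow}}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{As}{Assumption}

\numberwithin{equation}{section}

\begin{document}

\title[Joint asymptotics of the reflected process]{A short proof of the joint
asymptotics of three path functionals of the reflected process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a L\'evy process $X$ reflected at its running infimum. Mijatovi\'c and
Pistorius showed that, under Cram\'er's condition, the position of $Y$ at time $t$,
its running maximum centred at $x$ and its overshoot of the level $x+y$ become
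independent as $\min\{t,x,y\}\to\infty$, and they found the limit law of the
overshoot. We give a short proof of the full theorem, with no excursion theory and
no Laplace inversion. The independence comes from cutting the path at two
deterministic times, and needs only that $X$ drifts to $-\infty$. The limit law
comes from a pathwise comparison with the supremum of $X$ and the classical Cram\'er
estimate for that supremum.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Reflecting a L\'evy process $X$ at its running infimum produces a Markov process $Y$
on $\RR_+\doteq[0,\infty)$, known as the workload in queueing theory, the CUSUM
statistic in sequential analysis and the local score in sequence analysis. This paper
concerns the joint behaviour, for large $t$ and $x$, of
\begin{equation*}
Y(t)\doteq X(t)-\inf_{0\leq s\leq t}X(s),\qquad
M(t,x)\doteq Y^*(t)-x,\qquad
Z(x)\doteq Y(\tau(x))-x,
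\end{equation*}
where $Y^*(t)\doteq\sup_{0\leq s\leq t}Y(s)$ and
$\tau(x)\doteq\inf\{t\geq0:Y(t)>x\}$. Write $a\wedge b\doteq\min\{a,b\}$. As
in~\cite{MP}, random variables $U^1,U^2,U^3$ depending on $(t,x,y)\in\RR_+^3$ are
called \emph{asymptotically independent} if, for all $a_1,a_2,a_3\in(-\infty,\infty]$,
\begin{equation*}
P(U^1\leq a_1,\,U^2\leq a_2,\,U^3\leq a_3)-\prod_{i=1}^3P(U^i\leq a_i)
\longrightarrow0\qquad\text{as } t\wedge x\wedge y\to\infty.
\end{equation*}
No relation between the speeds of $t$, $x$ and $y$ is imposed. Our aim is a simple
proof of the main result of Mijatovi\'c and Pistorius~\cite[Thm.~1]{MP}, under their
hypotheses.

\begin{As}\label{as}
We have $E[|X(1)|]<\infty$, and some $\gamma>0$ satisfies $E[\te{\gamma X(1)}]=1$
(\emph{Cram\'er's condition}) and $E[|X(1)|\te{\gamma X(1)}]<\infty$. In addition,
$X$ has a non-lattice L\'evy measure or $0$ is regular for $(0,\infty)$.
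\end{As}

\begin{Thm}[Mijatovi\'c and Pistorius]\label{thm}
Let Assumption~\ref{as} hold. Then $Y(t)$, $Z(x+y)$ and $M(t,x)$ are asymptotically
independent. Moreover $Z(x)\tod Z(\infty)$ as $x\to\infty$, with
\begin{equation}\label{eq:zinf}
E[\te{-vZ(\infty)}]=\frac{\gamma}{\gamma+v}\cdot\frac{\phi(v)}{\phi(0)},
\qquad v\in\RR_+,
\end{equation}
where $\phi$ denotes the Laplace exponent of the ascending ladder-height process
of $X$.
\end{Thm}

The proof shows which hypothesis is responsible for which conclusion. The
independence holds, with an explicit error bound, whenever $X$ drifts to $-\infty$
and $Y$ is unbounded (Proposition~\ref{prop:ind}). In particular it survives
heavy-tailed jumps, where the heuristic discussion in~\cite{MP} suggested that it
might fail. Formula~\eqref{eq:zinf} needs only that the tail of
$S\doteq\sup_{t\geq0}X(t)$ satisfies the ratio limit~\eqref{eq:ratio} below
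(Proposition~\ref{prop:exp}).

As in~\cite{MP}, the theorem yields joint limit laws.

\begin{Cor}\label{cor}
Let Assumption~\ref{as} hold.

\noindent(i) As $t\wedge x\to\infty$, the pair $(Y(t),Z(x))$ converges weakly to a
pair $(Y(\infty),Z(\infty))$ with
\begin{equation*}
E[\te{-uY(\infty)-vZ(\infty)}]=\frac{\gamma}{\gamma+v}\cdot\frac{\phi(v)}{\phi(u)},
\qquad u,v\in\RR_+.
\end{equation*}

\noindent(ii) If $t\wedge x\wedge y\to\infty$ along a sequence for which $M(t,x)$
converges weakly, then $(Y(t),Z(x+y),M(t,x))$ converges weakly along it to the
product of the three marginal limits.
\end{Cor}

\subsection*{Outline of the proof and related literature}
The independence is obtained in~\cite{MP} by splitting a marked excursion process at
an exponential time, inverting the resulting Laplace transforms, and controlling the
remainders with a law of large numbers for local time. Formula~\eqref{eq:zinf} is
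derived there from Cram\'er asymptotics for two-sided exit, a renewal theorem for
overshoots, an Esscher transform of the excursion measure, and the estimate of Doney
and Maller~\cite{DM} for the height of an excursion (whose proof was later corrected
by Doney and Griffin~\cite{DG}). The journal version~\cite{MPecp} also works with
excursions, and states the independence of the triplet for $x=\gamma^{-1}\log t$. The
random walk analogue is deduced from Theorem~\ref{thm} in~\cite{MPrw}.

We use none of these results on the reflected process. In Section~\ref{sec:ind} the
path is cut at the times $t-s$ and $t$, with $s$ large and fixed. With high
probability $Y(t)$ is determined by the middle piece, and this piece is too short to
affect the passage over any high level. The first observation is the standard
coupling of queueing theory, which goes back to Loynes~\cite{Loynes}. The second
plays the role of the estimate in~\cite{MP} for the excursion straddling $t$, but
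follows from the tightness of $Y$ alone.

In Section~\ref{sec:over} we show that $Z(x)$ plus an independent copy of $S$ is
asymptotically exponential. This factorisation of the exponential law was noted
in~\cite{MPrw} as a consequence of~\eqref{eq:zinf}; here it is proved first,
and~\eqref{eq:zinf} follows by division. The argument adapts the idea of
Iglehart~\cite{Iglehart}, who found the tail of the cycle maximum of a random walk by
applying the Markov property at the first descending ladder time and dividing by the
tail of the supremum. Doney and Griffin~\cite{DG} carried that idea over to the
excursion measure of a L\'evy process, under the same ratio condition~\eqref{eq:ratio}.
They stop at the first excursion higher than $\delta$, let $\delta\downarrow0$, and
treat three types of process separately. We stop instead when $X$ first falls below
$-\delta$. Until then $Y$ is within $\delta$ of $X$ and at that moment $Y$ starts
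afresh, whatever the type of the process.

\section{Proof of Theorem~\ref{thm}}
\label{sec:proof}

Section~\ref{sec:setting} lists the classical facts on which the proof rests. The two
assertions of the theorem are then proved, independently of each other, in
Sections~\ref{sec:ind} and~\ref{sec:over}.

\subsection{Setting and notation}
\label{sec:setting}
The process $X$ starts at $0$, has c\`adl\`ag paths, and generates the completed,
right-continuous filtration $\{\F(t)\}_{t\geq0}$. For a finite stopping time $T$, the
process $X_T(h)\doteq X(T+h)-X(T)$, $h\geq0$, is a copy of $X$ independent of
$\F(T)$. A subscript $T$ on any functional, as in $Y_T$, $Y_T^*$, $\tau_T$, $Z_T$ or
$S_T$, means that it is computed from $X_T$ in place of $X$. Splitting the supremum in
$Y(T+h)=\sup_{0\leq s\leq T+h}(X(T+h)-X(s))$ at $s=T$ gives
\begin{equation}\label{eq:lindley}
Y(T+h)=\max\{Y_T(h),\,Y(T)+X_T(h)\},\qquad h\geq0.
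\end{equation}

Put $p(b)\doteq P(S>b)$ for $b\in\RR$. Assumption~\ref{as} excludes $X\equiv0$, so
Jensen's inequality gives $E[X(1)]<0$. Hence $X(t)\to-\infty$ and $S<\infty$ almost
surely. We quote three facts.
\begin{enumerate}
\item[(F1)] \emph{Duality} \cite[Prop.~VI.3]{Bertoin}. For each $t$, the variable
$Y(t)$ has the law of $\sup_{0\leq s\leq t}X(s)$. In particular it is stochastically
dominated by $S$.
\item[(F2)] \emph{The law of the supremum} \cite[Ch.~VI]{Bertoin}. Since $S$ is the
value of the ladder-height process just before it is killed,
$E[\te{-vS}]=\phi(0)/\phi(v)$ for $v\in\RR_+$.
\item[(F3)] \emph{Cram\'er's estimate} (Bertoin and Doney~\cite{BD}; see
also~\cite[Sec.~4]{GMS}). Under Assumption~\ref{as}, $\te{\gamma b}p(b)$ converges to
a constant in $(0,\infty)$ as $b\to\infty$.
\end{enumerate}
From (F3) we retain only that $p$ is strictly positive and that
\begin{equation}\label{eq:ratio}
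\lim_{b\to\infty}\frac{p(b+u)}{p(b)}=\te{-\gamma u}\qquad\text{for all }u\in\RR.
\end{equation}

Each $\tau(x)$ is almost surely finite. Indeed, since $p(x)>0$, for some $n$ the
independent events $\{\sup_{h\leq n}X_{kn}(h)>x\}$, $k\geq0$, have the same positive
probability, and $Y(kn+h)\geq X_{kn}(h)$ by~\eqref{eq:lindley}. Also $Z(x)\geq0$ by
right-continuity, and $\tau(x)\to\infty$ as $x\to\infty$ because $Y$ is bounded on
compact intervals.

\subsection{Asymptotic independence}
\label{sec:ind}
Let $S'$ and $S''$ be copies of $S$, independent of each other and of $X$, and define
\begin{equation*}
\varepsilon(s,u)\doteq P(S'+X(s)>0)+P(S'+Y^*(s)+S''\geq u).
\end{equation*}

\begin{Prop}\label{prop:ind}
Suppose that $X$ drifts to $-\infty$ and that $p$ is strictly positive. Let
$0<s\leq t$ and $0<u\leq w$, let $A,B\subset\RR$ be Borel sets, and let $C$ be either
the sure event or $\{Y^*(t)\leq u\}$. Then
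\begin{equation}\label{eq:bound}
\bigl|P(Y(t)\in A,\,Z(w)\in B,\,C)-P(Y(t)\in A)\,P(Z(w)\in B)\,P(C)\bigr|
\leq3\,\varepsilon(s,u).
\end{equation}
\end{Prop}

\begin{proof}
Put $r\doteq t-s$. The three pieces $\{X(h)\}_{h\leq r}$, $\{X_r(h)\}_{h\leq s}$ and
$X_t$ are independent. By (F1) applied to $Y(r)$, the event
\begin{equation*}
G\doteq\{Y(r)+X_r(s)\leq0\}\cap\{Y(r)+Y_r^*(s)+S_t<u\}
\end{equation*}
therefore satisfies $P(G^c)\leq\varepsilon(s,u)$. Define
\begin{equation*}
\wt Y\doteq Y_r(s),\qquad
\wt C\doteq\{Y^*(r)\leq u\},\qquad
\wt Z\doteq\begin{cases}Z(w)&\text{if }Y^*(r)>w,\\
Z_t(w)&\text{if }Y^*(r)\leq w.\end{cases}
\end{equation*}
We claim that
\begin{equation}\label{eq:couple}
Y(t)=\wt Y,\qquad \I_{\{Y^*(t)\leq u\}}=\I_{\wt C},\qquad Z(w)=\wt Z
\qquad\text{on }G,
\end{equation}
where $\I$ denotes an indicator. The first equality is~\eqref{eq:lindley} with $T=r$
and $h=s$. Since $X_r\leq Y_r$, \eqref{eq:lindley} also shows that
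$Y\leq Y(r)+Y_r^*(s)$ on $[r,t]$. So on $G$ we have $Y<u$ throughout $[r,t]$, which
gives the second equality, and $Y(t)+S_t<u\leq w$. By the last inequality
and~\eqref{eq:lindley} with $T=t$, the values $Y(t+h)$ and $Y_t(h)$ agree whenever
either is at least $w$. If in addition $Y^*(r)\leq w$, then $Y^*(t)\leq w$, and hence
$\tau(w)=t+\tau_t(w)$ and $Z(w)=Z_t(w)$. This proves~\eqref{eq:couple}.

Now $\wt Y$ is a function of the middle piece, while $\wt C$ and $\wt Z$ are functions
of the two outer pieces, because $Y^*(r)>w$ implies $\tau(w)\leq r$. Moreover, as
$u\leq w$, on $\wt C$ we have $\wt Z=Z_t(w)$, which is a copy of $Z(w)$ independent of
$\wt C$. Thus
\begin{align*}
P(\wt Y\in A,\,\wt Z\in B)&=P(\wt Y\in A)\,P(\wt Z\in B),\\
P(\wt Y\in A,\,\wt Z\in B,\,\wt C)&=P(\wt Y\in A)\,P(Z(w)\in B)\,P(\wt C).
\end{align*}
Each line contains three probabilities involving tildes. By~\eqref{eq:couple}, each of
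them changes by at most $P(G^c)$ when $\wt Y$, $\wt Z$, $\wt C$ are replaced by $Y(t)$,
$Z(w)$, $\{Y^*(t)\leq u\}$. This gives~\eqref{eq:bound} for both choices of $C$.
\end{proof}

To deduce the first assertion of Theorem~\ref{thm}, take $A=(-\infty,a_1]$,
$B=(-\infty,a_2]$, $w=x+y$ and $C=\{M(t,x)\leq a_3\}$. If $a_3=\infty$, then $C$ is
the sure event and we put $u=w$. Otherwise we put $u=x+a_3$, so that
$C=\{Y^*(t)\leq u\}$ and $0<u\leq w$ once $x\wedge y>|a_3|$. In both cases
$u\to\infty$ as $t\wedge x\wedge y\to\infty$. For every fixed $s$, the upper limit of
the left-hand side of~\eqref{eq:bound} is therefore at most $3P(S'+X(s)>0)$. This
tends to $0$ as $s\to\infty$, since $X(s)\to-\infty$.

\subsection{Limiting overshoot}
\label{sec:over}
We add to the overshoot the largest subsequent rise of $X$, and set
\begin{equation*}
V(x)\doteq Z(x)+S_{\tau(x)}.
\end{equation*}

\begin{Prop}\label{prop:exp}
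Suppose that $X$ drifts to $-\infty$ and that $p$ is strictly positive and
satisfies~\eqref{eq:ratio} for some $\gamma>0$. Then $P(V(x)>u)\to\te{-\gamma u}$ as
$x\to\infty$, for every $u\geq0$.
\end{Prop}

\begin{proof}
Fix $\delta>0$ and let $\sigma\doteq\inf\{t\geq0:X(t)<-\delta\}$, which is almost
surely finite. For $x>0$ write $\tau=\tau(x)$, $V=V(x)$ and $q=P(\tau<\sigma)$.

\emph{Step 1: regeneration.} At time $\sigma$ the process $X$ is at its running
infimum, so $Y(\sigma)=0$. Hence $\sigma\neq\tau$, and $Y(\sigma+h)=Y_\sigma(h)$ for
all $h\geq0$ by~\eqref{eq:lindley}. On the event $\{\sigma<\tau\}\in\F(\sigma)$ we thus
have $V=V_\sigma$, a copy of $V$ independent of $\F(\sigma)$. Therefore
$P(V>u,\,\sigma<\tau)=(1-q)P(V>u)$, that is,
\begin{equation}\label{eq:regen}
P(V>u,\,\tau<\sigma)=q\,P(V>u).
\end{equation}

\emph{Step 2: comparison with $S$.} We have
\begin{equation}\label{eq:sandwich}
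S\leq x+V\leq S+\delta\qquad\text{on }\{\tau<\sigma\}.
\end{equation}
Indeed, $x+V=\sup_{s\geq\tau}X(s)-\inf_{s\leq\tau}X(s)$, and on $\{\tau<\sigma\}$ the
infimum lies in $[-\delta,0]$. This gives the upper bound, and also
$X(s)\leq x+V$ for $s\geq\tau$. For $s<\tau$ we have $X(s)\leq Y(s)\leq x\leq x+V$.

\emph{Step 3: the tail of $S$ on $\{\tau<\sigma\}$.} Note that
$S=\max\{\sup_{s<\sigma}X(s),\,X(\sigma)+S_\sigma\}$, and that the first term is at
most $x$ on $\{\sigma<\tau\}$. On that event, then, $X(\sigma)+S_\sigma>x+u$ implies
$S>x+u$, and the converse holds if $u\geq0$. By the strong Markov property at $\sigma$,
\begin{equation}\label{eq:R}
P(S>x+u,\,\tau<\sigma)\leq
R_x(u)\doteq p(x+u)-E\bigl[p(x+u-X(\sigma))\,\I_{\{\sigma<\tau\}}\bigr]
\end{equation}
for all $u\in\RR$, with equality if $u\geq0$. Since $X(\sigma)\leq-\delta$, we have
$p(x+u-X(\sigma))\leq p(x+u)$. As $\tau(x)\to\infty$, the limit~\eqref{eq:ratio} and
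bounded convergence yield
\begin{equation}\label{eq:Rlim}
\lim_{x\to\infty}\frac{R_x(u)}{p(x)}
=\te{-\gamma u}\bigl(1-E[\te{\gamma X(\sigma)}]\bigr)>0
\qquad\text{for all }u\in\RR.
\end{equation}

\emph{Step 4: conclusion.} Let $u\geq0$. By~\eqref{eq:regen}, \eqref{eq:sandwich}
and~\eqref{eq:R},
\begin{equation*}
R_x(u)\leq q\,P(V>u)\leq R_x(u-\delta)
\qquad\text{and}\qquad
R_x(0)\leq q\leq R_x(-2\delta).
\end{equation*}
For the last inequality, note that $S\geq x-\delta>x-2\delta$ on $\{\tau<\sigma\}$
by~\eqref{eq:sandwich}. Dividing, and applying~\eqref{eq:Rlim}, we obtain
\begin{equation*}
\te{-\gamma(u+2\delta)}\leq\liminf_{x\to\infty}P(V(x)>u)
\leq\limsup_{x\to\infty}P(V(x)>u)\leq\te{-\gamma(u-\delta)}.
\end{equation*}
The variable $V(x)$ does not depend on $\delta$, so it remains to let
$\delta\downarrow0$.
\end{proof}

By the strong Markov property, $S_{\tau(x)}$ is a copy of $S$ independent of $Z(x)$.
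Hence Proposition~\ref{prop:exp} and (F2) give, for every $v\in\RR_+$,
\begin{equation*}
E[\te{-vZ(x)}]=\frac{E[\te{-vV(x)}]}{E[\te{-vS}]}\longrightarrow
\frac{\gamma}{\gamma+v}\cdot\frac{\phi(v)}{\phi(0)}\qquad\text{as }x\to\infty.
\end{equation*}
The limit tends to $1$ as $v\downarrow0$. By the continuity theorem for Laplace
transforms, $Z(x)$ converges weakly to a random variable $Z(\infty)$
satisfying~\eqref{eq:zinf}. The proof of Theorem~\ref{thm} is complete.\qed

\appendix
\section{Proof of Corollary~\ref{cor}}

By (F1), $Y(t)\tod S$ as $t\to\infty$. Theorem~\ref{thm}, with both $x$ and $y$
replaced by $x/2$ and with $a_3=\infty$, shows that the distribution function of
$(Y(t),Z(x))$ converges to the product of those of $S$ and $Z(\infty)$ at all pairs of
continuity points. Multiplying the transforms in (F2) and~\eqref{eq:zinf} gives (i).
The same argument with all three coordinates gives (ii).\qed

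\begin{thebibliography}{10}

\bibitem{Bertoin}
J.~Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{BD}
J.~Bertoin and R.~A. Doney, Cram\'er's estimate for L\'evy processes,
\emph{Statist. Probab. Lett.} 21 (1994), 363--365.

\bibitem{DG}
R.~A. Doney and P.~S. Griffin, Cram\'er's estimate for the reflected process
revisited, \emph{Ann. Appl. Probab.} 28 (2018), 3629--3651.

\bibitem{DM}
R.~A. Doney and R.~A. Maller, Cram\'er's estimate for a reflected L\'evy process,
\emph{Ann. Appl. Probab.} 15 (2005), 1445--1450.

\bibitem{GMS}
P.~S. Griffin, R.~A. Maller and K.~van Schaik, Asymptotic distributions of the
overshoot and undershoots for the L\'evy insurance risk process in the Cram\'er and
convolution equivalent cases, arXiv:1106.3292.

\bibitem{Iglehart}
D.~L. Iglehart, Extreme values in the GI/G/1 queue,
\emph{Ann. Math. Statist.} 43 (1972), 627--635.

\bibitem{Loynes}
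R.~M. Loynes, The stability of a queue with non-independent inter-arrival and service
times, \emph{Proc. Cambridge Philos. Soc.} 58 (1962), 497--520.

\bibitem{MP}
A.~Mijatovi\'c and M.~Pistorius, Joint asymptotic distribution of certain path
functionals of the reflected process, arXiv:1306.6746 (2013 version).

\bibitem{MPrw}
A.~Mijatovi\'c and M.~Pistorius, Asymptotic independence of three statistics of
maximal segmental scores, arXiv:1402.5858.

\bibitem{MPecp}
A.~Mijatovi\'c and M.~Pistorius, Joint asymptotic distribution of certain path
functionals of the reflected process, \emph{Electron. Commun. Probab.} 21 (2016),
no.~43, 1--18.

\end{thebibliography}

\end{document}
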